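\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbO}{\mathbb{O}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
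\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\title{Shift functors and derived equivalences for double affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lift the non-symmetric shift operators of Macdonald--Koornwinder theory to functors between the module categories of double affine Hecke algebras, and we prove that these functors are derived equivalences. This holds for all root systems, including the Koornwinder case, and for all $q$, under a regularity condition that is automatic for $0<q<1$ and real multiplicities. For a Schur-type enlargement of the algebra, it holds for all parameters and over every commutative ring. For equal parameters and $q$ not a root of unity, we determine exactly when the algebras with parameters $t$ and $q^lt$ are derived equivalent, and exactly when the shift functor is a Morita equivalence.
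\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Shift operators connect the orthogonal polynomials of a root system at two multiplicities $k$ and $k+l$ with integral difference. They were the main tool in the proofs of Macdonald's constant term and norm conjectures by Opdam \cite{Opd89} and Cherednik \cite{Che95}. Their non-symmetric versions, which intertwine the (Dunkl--)Cherednik operators themselves, are recent. They were announced for Heckman--Opdam polynomials by Opdam and Toledano Laredo \cite{OTL24}, constructed for Askey--Wilson polynomials by van Horssen and Schl\"osser \cite{vHS24}, and extended to Macdonald--Koornwinder polynomials of any rank by van Horssen and van Pruijssen \cite{vHvP26}.

The non-symmetric Macdonald--Koornwinder polynomials span one module of the double affine Hecke algebra (DAHA), the polynomial representation. The existence of shift operators suggests a translation principle, by which the entire representation theory of the DAHA is periodic in $k$.

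For the degenerations of the DAHA, this principle has a long history. Berest, Etingof, and Ginzburg \cite{BEG03} introduced shift functors for rational Cherednik algebras. These are not always equivalences of abelian categories; in type $A$, the exceptions are known by \cite{GS05,BE09}. Rouquier conjectured that the categories $\mathcal{O}$ at parameters with integral difference are always derived equivalent, and this was proved by Losev \cite{Los17}. Liu \cite{Liu25} then constructed translation functors for the trigonometric DAHA and proved that they are derived equivalences for all parameters. To the best of our knowledge, no theorem of this kind has been available for the DAHA itself. In this article we prove one. The literal analog of Liu's theorem turns out to be false, and for equal parameters we find all exceptions when $q$ is not a root of unity.

\subsection{Main results}
Let $H(q,u)$ be the DAHA over $\bbC$ of an affine root system of rank $n$, in any of the three cases of \cite{Mac03}. It depends on $q\in\bbC^\times$ and on parameters $u=(u_j)_{j\in J}$, which up to sign are the numbers $q^{k(a)}$. There are five of them in the Koornwinder case, or four if $n=1$. The admissible shifts form a lattice $\calL\subset\bbR^J$, and we write $q^lu=(q^{l_j}u_j)_{j\in J}$ for $l\in\calL$. Full definitions are given in Section \ref{sec:background}.

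For $l,l'\in\calL$, we construct an $H(q,q^lu)$--$H(q,q^{l'}u)$-bimodule $B_{l,l'}$, and we call $B_{l,l'}\otimes-$ a shift functor. For generic parameters it sends the polynomial representation to the shifted polynomial representation, and a distinguished element of the bimodule satisfies the transmutation property of a non-symmetric shift operator, see Section \ref{sec:operators}.

\begin{definition}
A $\Lambda$--$\Lambda'$-bimodule $B$ is called \emph{tilting} if it has a finite resolution by finitely generated projective modules on either side, and the natural maps $\Lambda'\to\RHom_\Lambda(B,B)$ and $\Lambda\to\RHom_{\Lambda'^{\mathrm{op}}}(B,B)$ are quasi-isomorphisms.
\end{definition}

A tilting bimodule gives an equivalence $B\Lotimes_{\Lambda'}-:D(\Lambda')\to D(\Lambda)$ of the derived categories of all modules, cf.~\cite{Ric89}. We call $u$ \emph{regular} if the parabolic affine Hecke subalgebras of $H(q,u)$ have finite global dimension. By Proposition \ref{prop:regular}, this holds on a dense open set that does not depend on $q$. It always holds in the classical setting, where $0<q<1$ and $k$ is real.

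\begin{alphtheorem}[See Theorem \ref{thm:daha}]\label{thm:a}
Let $q\in\bbC^\times$ be arbitrary and let $l\in\calL$. If $u$ and $q^lu$ are regular, then $B_{l,0}$ is a tilting bimodule. In particular,
\[
B_{l,0}\Lotimes_{H(q,u)}-\;:\;D\big(H(q,u)\big)\longrightarrow D\big(H(q,q^lu)\big)
\]
is an equivalence.
\end{alphtheorem}

For equal parameters we obtain a complete answer. Let $d_1,\dots,d_n$ be the degrees of the finite Weyl group $W_0$ and let $W_0(t)=\prod_i(1+t+\dots+t^{d_i-1})$ be its Poincar\'e polynomial.

\begin{alphtheorem}[See Theorem \ref{thm:equal}]\label{thm:b}
Let $H(q,t)$ be the equal-parameter DAHA of a reduced irreducible root system. Suppose that $q$ is not a root of unity and let $l\geq1$ be an integer.
\begin{enumerate}[(i)]
\item The algebras $H(q,t)$ and $H(q,q^lt)$ are derived equivalent if and only if $W_0(t)W_0(q^lt)\neq0$.
\item The functor $B_{l,0}\otimes-$ is an equivalence of module categories if and only if $t\in q^{\bbZ}$ or
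\[
\prod_{i=1}^n\prod_{m=0}^{ld_i}\big(1-q^mt^{d_i}\big)\neq0.
\]
\end{enumerate}
\end{alphtheorem}

For example, $H(q,-1)$ and $H(q,-q)$ are not derived equivalent. If $0<q<1$ and $t=q^k$ with $k$ real, then the shift $k\mapsto k+1$ is a Morita equivalence except at $k=-m/d_i$ with $0<m<d_i$. These are the singular values of \cite{DJO94} that lie in $(-1,0)$. For unequal parameters we prove sufficient conditions only, namely Theorem \ref{thm:a} and Proposition \ref{prop:cones}.

The exceptions in Theorem \ref{thm:b}(i) disappear when the algebra is enlarged. We define algebras $H_s$ and bimodules $B_{s,s'}$ for all $s,s'\in\bbR^J$. For $l\in\calL$ we have $H_l=H(q,q^lu)$, and for $s$ near $l$ the algebra $H_l$ is a corner of $H_s$, just as a Hecke algebra is a corner of a Schur algebra. Outside a locally finite union of hyperplanes, every $s$ is generic in the sense of Section \ref{sec:chambers}.

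\begin{alphtheorem}[See Theorem \ref{thm:generic}]\label{thm:c}
Let $q$ and $u$ take arbitrary invertible values in any commutative ring. For generic $s$ and $s'$, the bimodule $B_{s,s'}$ is tilting. If $s'$ lies on the segment $[s,s'']$, then $B_{s,s'}\Lotimes_{H_{s'}}B_{s',s''}\cong B_{s,s''}$.
\end{alphtheorem}

The proof is elementary. We filter the bimodules by length and show that the associated graded objects only see the combinatorics of a hyperplane arrangement. The tilting property then reduces to the contractibility of certain convex and star-shaped sets.

Several ingredients come from earlier work. Defining Hecke algebras by divisibility conditions goes back to Ginzburg, Kapranov, and Vasserot \cite{GKV97}. Our category of chambers is a multiplicative version of the one used by Liu \cite{Liu25} and of Webster's extended category for Coulomb branches \cite{Web19}. Cellular resolutions supported on periodic arrangements are due to Bayer, Popescu, and Sturmfels \cite{BPS01}, and the localization in Section \ref{sec:localization} is a form of Lusztig's reduction \cite{Lus89}. For the algebras of quiver gauge theories, which we do not treat, a statement analogous to Theorem \ref{thm:c} is conjectured in \cite[Conj.6.23]{Web22}.

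\subsection{Structure}
Section \ref{sec:background} recalls the DAHA and discusses regular parameters. The shift bimodules and their associated graded objects are constructed in Section \ref{sec:bimodules}. Theorems \ref{thm:c} and \ref{thm:a} are proved in Section \ref{sec:derived}. In Section \ref{sec:morita} we study Morita equivalences, prove Theorem \ref{thm:b}, and return to shift operators.

\section{Background on double affine Hecke algebras}\label{sec:background}

\subsection{Preliminaries on affine root systems}
Let $R$ be a reduced irreducible root system of rank $n$ with Weyl group $W_0$, weight lattice $P$, and coweight lattice $P^\vee$. As in \cite[\S1.4]{Mac03}, we fix an affine root system $S$ on an $n$-dimensional Euclidean space $E$ and lattices $L,L'$ of one of three kinds:
\begin{enumerate}
\item[\textbf{1.}] $S=S(R)=\{\alpha+r\mid\alpha\in R,\ r\in\bbZ\}$, $L=P$, and $L'=P^\vee$;
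\item[\textbf{2.}] $S=S(R)^\vee$ and $L=L'=P^\vee$;
\item[\textbf{3.}] $S$ is of type $(C_n^\vee,C_n)$ and $L=L'=\bbZ^n$.
\end{enumerate}
Put $S_1=\{a\in S\mid a/2\notin S\}$ and $S_2=\{b\in S\mid 2b\notin S\}$. Let $C$ be the fundamental alcove. For $i\in I=\{0,\dots,n\}$, let $a_i\in S_1$ and $b_i\in S_2$ be the simple roots and $r_i$ the simple reflection, and put $I_0=I\setminus\{0\}$. The extended affine Weyl group is $W=W_0\ltimes L'=W_S\rtimes\Omega$, where the finite group $\Omega$ is the stabilizer of $C$. Fix $N\geq1$ such that the lattice $\widetilde L=L\oplus\frac1N\bbZ$ of affine functions is $W$-stable and contains $S$. In all three cases, $r_b(\mu)\in\mu+\bbZ b$ for $\mu\in\widetilde L$ and $b\in S_2$.

We index the parameters by a finite set $J$ of \emph{colours}. To each $j\in J$ belongs a non-empty $W$-stable set $S^j\subset S_1$, whose elements are said to have colour $j$. We require that $a\in S_1$ has one colour if $2a\notin S$ and two colours if $2a\in S$. The general DAHA is obtained when each $S^j$ is a single orbit. By the \emph{equal-parameter case} we mean Case 1 with one colour, and we then write $t$ for $u$. The lattice of shifts is
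\[
\calL=\{l\in\bbR^J\mid S^j+l_j=S^j\text{ for all }j\},
\]
which is $\bbZ^J$ in Cases 1 and 3.

\subsection{The double affine Hecke algebra}\label{sec:daha}
Let $\bbK=\bbZ[\bfq^{\pm1/N},\bfu_j^{\pm1}]$ with indeterminates $\bfq^{1/N}$ and $\bfu_j$, and let $\bbA=\bbK[L]$. Writing $e^{\mu+r}=\bfq^re^\mu$ gives an action of $W$ on $\bbA$. Let $\bbA^\circ$ be obtained from $\bbA$ by inverting all $1-e^b$ with $b\in S_2$. Elements of $\bbA^\circ\rtimes W$ are written as $\phi=\sum_w\phi_ww$. The Demazure operators $\partial_b=(1-e^b)^{-1}(1-r_b)$ satisfy
\begin{equation}\label{eq:leibniz}
\partial_b\,g=r_b(g)\,\partial_b+\partial_b(g),\qquad g\in\bbA,
\end{equation}
with $\partial_b(g)\in\bbA$.

The nil-Hecke ring $\bbD\subset\bbA^\circ\rtimes W$ is generated by $\bbA$, $W$, and the $\partial_b$. The $\partial_{b_i}$ are idempotents that satisfy the braid relations, and their products $\partial_w$ along reduced expressions for $w\in W$ form an $\bbA$-basis of $\bbD$, cf.~\cite{KK90}. Looking at the longest terms of the $\partial_w$ gives the following fact. If $\phi\in\bbD$ and $w$ has maximal length among the elements with $\phi_w\neq0$, then
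\begin{equation}\label{eq:leading}
\phi_w\prod_{b\in S_2\,:\;b(C)>0>b(wC)}(1-e^b)\;\in\;\bbA.
\end{equation}

For $i\in I$, put
\[
f_i=\prod_{j\,:\,a_i\in S^j}(1-\bfu_je^{a_i}),\qquad T_i=t_i-f_i\partial_{b_i},
\]
where $t_i=\bfu_j$ if $a_i$ has one colour $j$, and $t_i=-\bfu_j\bfu_{j'}$ if it has two colours $j,j'$. The $T_i$ satisfy the braid relations and $(T_i-t_i)(T_i+1)=0$. The generic DAHA $\bbH$ is the subring generated by $\bbA$, $\Omega$, and the $T_i$. The elements $T_w$, for $w\in W$, are a basis of $\bbH$ as a left and as a right $\bbA$-module, see \cite[\S4.3, \S4.7]{Mac03}.

We denote specializations of $\bfq,\bfu$ by $q,u$, and always fix a root $q^{1/N}$. For complex values we put $A=\bbC\otimes_\bbK\bbA$ and $H(q,u)=\bbC\otimes_\bbK\bbH$. This is the usual DAHA given by generators and relations \cite{Che05,Mac03,Sah99}. In terms of a multiplicity $k$, the parameter of a root $a$ with one colour is $q^{k(a)}$, and the parameters of a root with two colours are $q^{k(a)}$ and $-q^{k(2a)}$.

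For $K\subsetneq I$, let $W_K$ be the finite group generated by the $r_i$ with $i\in K$, and let $H_K=\bigoplus_{w\in W_K}AT_w$. Choose a colour $j(i)$ of $a_i$ for each $i\in I_0$. By \eqref{eq:leibniz}, any character $\chi$ of $A$ with $\chi(e^{a_i})=u_{j(i)}^{-1}$ for $i\in I_0$ extends to $H_{I_0}$ by $T_i\mapsto t_i$. The module
\[
V(\chi)=H(q,u)\otimes_{H_{I_0}}\chi
\]
has the basis $T_w\otimes1$, with $w$ shortest in $wW_0$. The algebra $A$ acts triangularly in this basis, with eigenvalues $w\chi$.

\subsection{Regular parameters}
\begin{definition}
The parameter $u$ is \emph{regular} if $H_K$ has finite global dimension for every $K\subsetneq I$.
\end{definition}

The next lemma uses a well-known resolution, cf.~\cite{OS09}.

\begin{lemma}\label{lem:gldim}
Let $\calH$ be either $\bigoplus_{w\in W_S}AT_w$ or the Iwahori--Hecke algebra over $\bbC$ of a product of irreducible affine Coxeter groups. Suppose that the parabolic subalgebra $\calH_K$ has finite global dimension whenever $W_K$ is finite. Then $\calH$ has finite global dimension.
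\end{lemma}

\begin{proof}
The subsets $K$ in question label the faces of the closed fundamental alcove $\overline C$. For a module $M$, place $\calH\otimes_{\calH_K}M$ in the degree given by the dimension of the face $K$. The natural surjections for $K\subset K'$, multiplied by incidence numbers, form a complex with an augmentation onto $M$.

As a right $\calH_K$-module, $\calH$ is free on the $T_w$ with $w$ shortest in $wW_K$. Filter the complex by the length of $w$. In the associated graded complex, $w$ contributes $M$ tensored with the cellular chain complex of $\overline C$ relative to the union of the facets $i$ with $\ell(wr_i)<\ell(w)$. This union is empty for $w=1$. For $w\neq1$ it is contractible, because these facets have a common point. Hence the complex is a resolution of $M$. Its terms have projective dimension bounded independently of $M$.
\end{proof}

\begin{proposition}\label{prop:regular}\leavevmode
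\begin{enumerate}[(i)]
\item If $u$ is regular, then $H(q,u)$ has finite global dimension.
\item There is a non-empty Zariski-open set of regular $u$ that is independent of $q$. It contains all $u$ coming from $0<q<1$ and real $k$. In the equal-parameter case, $t$ is regular if $W_0(t)\neq0$.
\item In the equal-parameter case, if $q$ is not a root of unity and $W_0(t)=0$, then $H(q,t)$ has infinite global dimension.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\bbC$-algebras, finiteness of the global dimension passes to crossed products with finitely generated abelian groups. Thus (i) follows from Lemma \ref{lem:gldim}.

(ii) Rescaling the $e^\mu$ by powers of $q$, we may move the origin of $E$ to the face $K$. Then $H_K$ is the Bernstein presentation of the affine Hecke algebra of $W_K\ltimes L$, see \cite[\S3]{Lus89}. It is therefore a crossed product of an Iwahori--Hecke algebra of affine type with a finitely generated abelian group. The parameters of this algebra are among the $t_i$ and the numbers $-u_j/u_{j'}$, where $j,j'$ are the two colours of a root. By Lemma \ref{lem:gldim}, $u$ is regular as soon as all its finite parabolic subalgebras are semisimple. This is an open condition on $u$, and it holds when the parameters just listed are positive.

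In the equal-parameter case, these subalgebras are the Hecke algebras of reflection subgroups $W'\subset W_0$. Such an algebra is semisimple if $W'(t)\neq0$, see \cite{GU89}. Moreover $W'(t)$ divides $W_0(t)$, since the $W'$-invariant polynomials are a graded free module over the $W_0$-invariant ones.

(iii) Here $t$ is a root of unity, and so are all values $\chi(e^\mu)$. For $w\notin W_0$, some value $w\chi(e^\mu)$ is not a root of unity, so $w\chi\notin W_0\chi$. Decomposing $V(\chi)$ under the central subalgebra $A^{W_0}$ of $H_{I_0}$ shows that $\chi$ is a direct summand of $V(\chi)$ as an $H_{I_0}$-module.

The DAHA is free over the finite Hecke algebra $\calH(W_0)$. If it had finite global dimension, then $\chi$ would have finite projective dimension over $\calH(W_0)$. As this algebra is self-injective, $\chi$ would be projective. But the only copy of $\chi$ in $\calH(W_0)$ is spanned by $\sum_{w\in W_0}T_w$, and $\chi$ sends this element to $W_0(t)=0$. So the surjection $\calH(W_0)\to\chi$ does not split.
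\end{proof}

\section{Shift bimodules}\label{sec:bimodules}

\subsection{Walls and chambers}\label{sec:chambers}
Let $W$ act on $E\times\bbR^J$ through the first factor. We call the second coordinate of a point $(x,s)$ its \emph{level}, and put $E_s=E\times\{s\}$. We consider two kinds of \emph{walls}:
\begin{enumerate}[(i)]
\item the \emph{mirrors} $b(x)=0$, for $b\in S_2$;
\item the \emph{coloured walls} $a(x)=s_j$, for $j\in J$ and $a\in S^j$.
\end{enumerate}
Distinct pairs $(a,j)$ give distinct coloured walls, and none of them is a mirror. The arrangement is $W$-stable and locally finite, and has finitely many parallel classes. Its \emph{chambers} are bounded open convex polytopes, each lying over an alcove.

For chambers $c,d$, let $\Sep(c,d)$ be the set of walls separating them and let $\ell(c,d)$ be the number of mirrors in $\Sep(c,d)$. We define
\[
f(c,d)=\prod_{(a,j)}(1-\bfu_je^a),\qquad\delta(c,d)=\prod_b(1-e^b).
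\]
The products run over those functions $a(x)-s_j$ and $b(x)$, respectively, that are positive on $c$ and negative on $d$. Both are $W$-equivariant in $(c,d)$.

Let $\calC_s$ be the set of chambers that meet $E_s$, and let $\calC_s^0\subset\calC_s$ be the finite subset of those lying over $C$. We call $s$ \emph{generic} if every chamber whose closure meets $E_s$ belongs to $\calC_s$.

The levels of the points of a chamber form the interior of a polytope, and only finitely many $W$-orbits of chambers occur over a bounded set of levels. It follows that the non-generic levels lie in a locally finite union of hyperplanes. It also follows that, for any $s_0$ and all $s$ sufficiently close to $s_0$,
\begin{equation}\label{eq:near}
\calC_{s_0}\subset\calC_s,\quad\text{and the closure of each }c\in\calC_s\text{ meets }E_{s_0}.
\end{equation}

\subsection{The category of chambers}\label{sec:category}
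\begin{definition}\label{def:B}
For chambers $c$ and $d$, let
\[
\bbB(c,d)=\{\phi\in\bbD\mid\phi_w\in f(c,wd)\bbA^\circ\text{ for all }w\in W\}.
\]
The \emph{degree} of $\phi\in\bbB(c,d)$ is the maximum of $\ell(c,wd)$ over all $w$ with $\phi_w\neq0$.
\end{definition}

For any three chambers, $f(c,p)$ divides $f(c,d)f(d,p)$ and $\ell(c,p)\leq\ell(c,d)+\ell(d,p)$. Hence $\bbB(c,d)\bbB(d,p)\subset\bbB(c,p)$, and the degree is subadditive. We thus have a filtered category whose objects are the chambers. Each $w\in W$ is an isomorphism of degree zero in $\bbB(wc,c)$.

For a wall $\omega$, put $z_\omega=0$ if $\omega$ is a mirror, and $z_\omega=1-\bfu_je^a$ if $\omega$ is the coloured wall of $(a,j)$.

\begin{proposition}\label{prop:basis}
There are elements $\xi(c,d)\in\bbB(c,d)$ of degree $\ell(c,d)$, with symbols $[c,d]\in\gr\bbB(c,d)$, such that the following hold.
\begin{enumerate}[(i)]
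\item The elements $\xi(c,wd)w$, for $w\in W$, form a basis of $\bbB(c,d)$ as a left and as a right $\bbA$-module, and $\gr\bbB(c,d)=\bigoplus_w\bbA[c,wd]w$.
\item The symbols commute with $\bbA$, satisfy $w[c,d]=[wc,wd]w$, and multiply by the rule
\begin{equation}\label{eq:product}
[c,d]\,[d,p]=\Big(\prod_{\omega\in\Sep(c,d)\cap\Sep(d,p)}z_\omega\Big)[c,p].
\end{equation}
\item The element $\xi(c,d)$ only involves the subgroup of $W$ generated by the reflections in the mirrors of $\Sep(c,d)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $c$ and $d$ are adjacent. If they are separated by a coloured wall, put $\xi(c,d)=f(c,d)$. If they are separated by a mirror $b=0$ with $b>0$ on $c$, then $c=r_bd$ and $f(c,d)=f(c,r_bd)=1$, and we put $\xi(c,d)=\partial_b$. In general, let $\xi(c,d)$ be the product of these elements along a gallery that crosses each wall of $\Sep(c,d)$ once and no other wall. This gives (iii), and
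\begin{equation}\label{eq:xi}
\xi(c,d)=\frac{f(c,d)}{\delta(c,d)}+\sum_{\ell(c,wd)<\ell(c,d)}\xi_ww.
\end{equation}
In particular the elements $\xi(c,wd)w$ are linearly independent.

Let $\phi\in\bbB(c,d)$, and let $w$ be such that $\ell(c,wd)$ equals the degree of $\phi$. Multiplying by elements of $W$ on both sides, we can move $c$ and $d$ over $C$, so \eqref{eq:leading} gives $\phi_w\in\delta(c,wd)^{-1}\bbA$. We also have $\phi_w\in f(c,wd)\bbA^\circ$. The ring $\bbA$ is factorial and $f(c,wd)$ is coprime to every $1-e^b$, so $\phi_w\in f(c,wd)\delta(c,wd)^{-1}\bbA$. We can therefore lower the degree of $\phi$ by subtracting left multiples of the $\xi(c,wd)w$. This proves (i) for the left module structure.

Part (ii) is read off from \eqref{eq:xi}. If a mirror lies in $\Sep(c,d)\cap\Sep(d,p)$, then $\xi(c,d)\xi(d,p)$ has degree less than $\ell(c,d)+\ell(d,p)$, so the product of the symbols is zero. Otherwise $\delta(c,d)\delta(d,p)=\delta(c,p)$, and $f(c,d)f(d,p)/f(c,p)$ is the product in \eqref{eq:product}. Finally, (ii) shows that the $[c,wd]w$ are also a right basis of $\gr\bbB(c,d)$, which completes the proof of (i).
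\end{proof}

\subsection{The algebras and bimodules}\label{sec:algebras}
Let $\Bbbk$ be a commutative $\bbK$-algebra, and put $A=\Bbbk\otimes_\bbK\bbA$ and $B(c,d)=\Bbbk\otimes_\bbK\bbB(c,d)$. Proposition \ref{prop:basis}(i) and (ii) persist after this base change. For levels $s$ and $s'$, we define
\[
B_{s,s'}=\bigoplus_{c\in\calC^0_s,\;d\in\calC^0_{s'}}B(c,d),\qquad H_s=B_{s,s}.
\]
Under matrix multiplication, $H_s$ is a filtered algebra with one idempotent $1_c$ for each $c\in\calC_s^0$, and $B_{s,s'}$ is an $H_s$--$H_{s'}$-bimodule.

Let $l\in\calL$. We have $a(x)-s_j=(a-l_j)(x)-(s_j-l_j)$ and $\bfu_je^a=\bfq^{l_j}\bfu_je^{a-l_j}$. So translating the level by $-l$ preserves the arrangement, and identifies the whole construction for $u$ with the one for $q^lu$. Every coloured wall meets $E_l$ along a mirror, so $\calC^0_l$ consists of a single chamber $o_l$.

\begin{lemma}
For $l\in\calL$, we have $H_l=H(q,q^lu)$.
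\end{lemma}

\begin{proof}
We may assume that $l=0$ and $\Bbbk=\bbK$. Write $o=o_0$. The group $\Omega$ fixes $o$ and $f(o,r_io)=f_i$, so $\bbH\subset\bbB(o,o)$. The symbol of $T_i$ is $[o,r_io]r_i$. By \eqref{eq:product}, the symbol of $T_w$ is $[o,wo]w$. Hence the $T_w$ span $\bbB(o,o)$.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $c\in\calC_s$, $d\in\calC_{s''}$, and $s'\in[s,s'']$. Then $B(c,d)=\sum_{y\in\calC_{s'}}B(c,y)B(y,d)$.
\end{lemma}

\begin{proof}
For $w\in W$, the segments from $c\cap E_s$ to $wd\cap E_{s''}$ cover a non-empty open subset of $E_{s'}$. So one of them passes through a chamber $y\in\calC_{s'}$. No wall separates $y$ from both $c$ and $wd$, whence $[c,wd]w=[c,y]\cdot[y,wd]w$. Now use induction on the degree.
\end{proof}

We say that a chamber $c$ is \emph{generated by} $\calC_s$ if $1_c\in\sum_{y\in\calC_s}B(c,y)B(y,c)$. We write $s\sim s'$ if every chamber of $\calC_s$ is generated by $\calC_{s'}$, and conversely. This is an equivalence relation. If $s\sim s'$, then $B_{s,s'}$ and $B_{s',s}$ form a Morita context with surjective pairings. So they are inverse Morita equivalences, and $B_{s,s'}\otimes_{H_{s'}}B_{s',s''}=B_{s,s''}$ for every $s''$.

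\section{Derived equivalences}\label{sec:derived}

\subsection{A cellular resolution}
In this subsection the $z_\omega$ are independent variables, and $\calZ$ is the polynomial ring over $\bbZ$ that they generate. For a finite set $\Sigma$ of walls, put $z^\Sigma=\prod_{\omega\in\Sigma}z_\omega$. Let $\calG(c,d)=\calZ[c,d]$ be free of rank one, with the multiplication \eqref{eq:product}.

Fix a generic level $s$ and an arbitrary chamber $c$.

\begin{lemma}\label{lem:dickson}
There are finitely many chambers $y_1,\dots,y_m\in\calC_s$ with the following property: for every $y\in\calC_s$ there is an $i$ such that $\Sep(y_i,c)\subset\Sep(y,c)$.
\end{lemma}

\begin{proof}
The walls of one parallel class on one side of $c$ form a sequence, ordered by distance from $c$. There are finitely many such sequences, and $\Sep(y,c)$ meets each of them in an initial segment. So the sets $\Sep(y,c)$ correspond to vectors of non-negative integers, with inclusion corresponding to the componentwise order. By Dickson's lemma, there are finitely many minimal ones.
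\end{proof}

The walls cut $E_s$ into relatively open convex polytopes, which we call \emph{cells}. Fix a compact convex polytope $\Pi\subset E_s$, bounded by mirrors, that contains all $y_i\cap E_s$. It is a union of finitely many cells.

For a cell $F$, let $Fc$ be the chamber containing the points obtained by moving a point of $F$ slightly towards a point of $c$. Its closure contains $F$. Since $s$ is generic, $Fc\in\calC_s$. The set
\[
\Sigma(F):=\Sep(Fc,c)
\]
consists of the walls $\omega$ such that $F$ lies in the open half-space of $\omega$ not containing $c$. If $F$ is a face of $F'$, then $\Sigma(F)\subset\Sigma(F')$, so that
\begin{equation}\label{eq:faces}
[F'c,Fc]\,[Fc,c]=[F'c,c].
\end{equation}

For chambers $y$ and $d$, consider the sequences
\begin{align}
0\to\bigoplus_{\dim F=n}\calG(y,Fc)\to\dots\to\bigoplus_{\dim F=0}\calG(y,Fc)\to\calG(y,c)\to0,\label{eq:res}\\
0\to\calG(c,d)\to\bigoplus_{\dim F=0}\calG(Fc,d)\to\dots\to\bigoplus_{\dim F=n}\calG(Fc,d)\to0,\label{eq:cores}
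\end{align}
where $F$ runs over the cells of $\Pi$. The maps in \eqref{eq:res} are right multiplication by $[F'c,Fc]$, times the incidence number of $F'$ and $F$, and finally by $[Fc,c]$. The maps in \eqref{eq:cores} are left multiplication by the same elements.

\begin{proposition}\label{prop:cellular}\leavevmode
\begin{enumerate}[(i)]
\item If $y\in\calC_s$, then \eqref{eq:res} is an exact complex.
\item If $c\in\calC_{s'}$ and $d\in\calC_{s''}$ with $s'\in[s,s'']$, then \eqref{eq:cores} is an exact complex. The case $s'=s''$ is included.
\end{enumerate}
Both complexes remain exact after any specialization of the $z_\omega$.
\end{proposition}

\begin{proof}
For a wall $\omega$, let $\omega^+$ be the closed half-space containing $c$.

(i) Right multiplication by $[Fc,c]$ identifies $\calG(y,Fc)$ with the ideal of $\calZ\cong\calG(y,c)$ generated by $z^{\Sigma(F)\setminus\Sep(y,c)}$. By \eqref{eq:faces}, the maps become signed inclusions. So \eqref{eq:res} is a complex, and it splits into one summand for each monomial of $\calZ$.

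Let $\Gamma$ be the set of walls occurring in a given monomial. Its summand is the augmented cellular chain complex of the union of the cells with $\Sigma(F)\subset\Sep(y,c)\cup\Gamma$. This union is
\[
\Pi\cap\bigcap_{\omega\notin\Sep(y,c)\cup\Gamma}\omega^+.
\]
It is compact and convex. By Lemma \ref{lem:dickson} it contains some $y_i\cap E_s$. Hence it is contractible, and the summand is exact.

(ii) We first show that there is an index $i$ with
\begin{equation}\label{eq:star}
\Sep(y_i,c)\cap\Sep(c,d)=\emptyset.
\end{equation}
Let $U$ be the open set of points lying strictly on the side of $c$ of every wall in $\Sep(c,d)$. Choose $x_c\in c\cap E_{s'}$ and $x_d\in d\cap E_{s''}$. An affine function that is positive at $x_c$ and negative at $x_d$ increases strictly in the direction $v=x_c-x_d$. If $s'\neq s''$, then the ray $x_c+\bbR_{\geq0}v$ lies in $U$ and meets $E_s$. If $s'=s''$, then $v$ is parallel to $E_s$, and any point of $E_s$ enters $U$ when it is moved far enough along $v$. In both cases $U\cap E_s$ is non-empty and open in $E_s$, so it meets a chamber $y\in\calC_s$. Then $\Sep(y,c)$ is disjoint from $\Sep(c,d)$, and Lemma \ref{lem:dickson} gives \eqref{eq:star}.

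We have $[Fc,c][c,d]=z^{\Sigma(F)\cap\Sep(c,d)}[Fc,d]$. Identify $\calG(c,d)$ with $\calZ$, and $\calG(Fc,d)$ with the fractional ideal generated by the inverse of $z^{\Sigma(F)\cap\Sep(c,d)}$. The maps again become signed inclusions, and \eqref{eq:cores} splits into one summand for each Laurent monomial.

Let $\Gamma$ be the set of walls with a negative exponent in a given Laurent monomial. Its summand is zero unless all exponents are at least $-1$ and $\Gamma\subset\Sep(c,d)$. If $\Gamma=\emptyset$, the summand is the augmented cochain complex of $\Pi$, which is exact. If $\Gamma\neq\emptyset$, it involves the cells with $\Gamma\subset\Sigma(F)$. It is then the cochain complex of $\Pi$ relative to
\[
\Pi_\Gamma=\bigcup_{\omega\in\Gamma}(\Pi\cap\omega^+).
\]
By \eqref{eq:star}, all the convex sets in this union contain $y_i\cap E_s$. So $\Pi_\Gamma$ is star-shaped. As $\Pi$ and $\Pi_\Gamma$ are both contractible, the summand is exact.

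Finally, a bounded exact complex of free modules is split, so it stays exact under any base change.
\end{proof}

\subsection{Generic levels}
We return to an arbitrary commutative $\bbK$-algebra $\Bbbk$. For a level $s$ and a chamber $c$, consider the filtered left $H_s$-module
\[
M_c=\bigoplus_{y\in\calC^0_s}B(y,c).
\]
If $p\in\calC_s$, then $wp\in\calC^0_s$ for some $w\in W$, and right multiplication by $w$ identifies $H_s1_{wp}$ with $M_p$ as a filtered module. So $M_p$ is projective and $\Hom_{H_s}(M_p,M_d)=B(p,d)$. The same holds for the associated graded modules.

\begin{proposition}\label{prop:ext}
Let $s$ be generic. Then every $M_c$ has a resolution of length at most $n$ by finitely generated projective $H_s$-modules. If $c\in\calC_{s'}$ and $d\in\calC_{s''}$ with $s'\in[s,s'']$, then right multiplication gives a quasi-isomorphism
\[
B(c,d)\longrightarrow\RHom_{H_s}(M_c,M_d).
\]
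\end{proposition}

\begin{proof}
Let $P_i=\bigoplus_{\dim F=i}M_{Fc}$, where $F$ runs over the cells of $\Pi$ and the filtration of $M_{Fc}$ is shifted by $\ell(Fc,c)$. The signed right multiplications by $[F'c,Fc]$ and $[Fc,c]$ give maps of graded $\gr H_s$-modules
\begin{equation}\label{eq:grres}
0\to\gr P_n\to\dots\to\gr P_0\to\gr M_c\to0.
\end{equation}
By Proposition \ref{prop:basis}, we have $\gr B(y,p)=\bigoplus_ww\,A[w^{-1}y,p]$. So \eqref{eq:grres} is the direct sum, over $y\in\calC_s^0$ and $w\in W$, of specializations of \eqref{eq:res} for the chambers $w^{-1}y\in\calC_s$. It is exact by Proposition \ref{prop:cellular}(i).

All filtrations here are exhaustive and bounded below. Lift the augmentation of \eqref{eq:grres} to a filtered map $P_0\to M_c$. This map is surjective and strict, so the associated graded module of its kernel is the kernel of $\gr P_0\to\gr M_c$. Hence the next differential lifts to a filtered map from $P_1$ onto this kernel. Continuing in this way gives a filtered resolution $P_\bullet\to M_c$ whose associated graded complex is \eqref{eq:grres}.

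Now consider the filtered complex
\[
0\to B(c,d)\to\Hom_{H_s}(P_0,M_d)\to\dots\to\Hom_{H_s}(P_n,M_d)\to0.
\]
Its terms are sums of the spaces $B(c,d)$ and $B(Fc,d)$, and $\gr B(p,d)=\bigoplus_wA[p,wd]w$. So its associated graded complex is the direct sum over $w\in W$ of specializations of \eqref{eq:cores} for the chambers $wd\in\calC_{s''}$. This is exact by Proposition \ref{prop:cellular}(ii). Hence the filtered complex is exact.
\end{proof}

\begin{theorem}\label{thm:generic}
Let $s$ and $s'$ be generic. Then $B_{s,s'}$ is a tilting bimodule, of projective dimension at most $n$ on both sides, and $B_{s,s'}\Lotimes_{H_{s'}}-$ is an equivalence $D(H_{s'})\to D(H_s)$. If $s'\in[s,s'']$, then multiplication gives an isomorphism
\[
B_{s,s'}\Lotimes_{H_{s'}}B_{s',s''}\cong B_{s,s''}.
\]
\end{theorem}

\begin{proof}
The left module $B=B_{s,s'}$ is the sum of the $M_c$ with $c\in\calC^0_{s'}$. Proposition \ref{prop:ext} with $s''=s'$ gives the required statements on the left. The relations of Proposition \ref{prop:basis}(ii) are invariant under the anti-involution that fixes $A$ and sends $[c,d]$ to $[d,c]$ and $w$ to $w^{-1}$. So the proof of Proposition \ref{prop:ext} also applies to right modules, and $B$ is tilting.

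We recall why this gives an equivalence. The right adjoint $\RHom_{H_s}(B,-)$ commutes with direct sums, and the unit of the adjunction is an isomorphism on $H_{s'}$. So $B\Lotimes-$ is fully faithful. Applying $\Hom(-,B)$ to a finite projective resolution of the right module $B$ resolves $H_s$ by direct summands of finite sums of copies of $B$. So the image of $B\Lotimes-$ contains $H_s$, and is therefore all of $D(H_s)$.

The last assertion states that the counit is an isomorphism on $B_{s,s''}$, because $\RHom_{H_s}(B,B_{s,s''})=B_{s',s''}$ by Proposition \ref{prop:ext}.
\end{proof}

\subsection{Integral levels}
From now on $\Bbbk=\bbC$. The levels in $\calL$ are not generic, and this is where regularity is needed.

\begin{proposition}\label{prop:full}
If $u$ is regular, then $s\sim0$ for all $s$ sufficiently close to $0$.
\end{proposition}

\begin{proof}
By \eqref{eq:near}, it suffices to show that a chamber $p$ whose closure meets $E_0$ is generated by $\calC_0$. The closure of $p$ contains a point $(v,0)$, where $v$ is a vertex of an alcove. After moving $p$ by $W_S$, we may assume that $v$ is a vertex of $C$. Let $W_K$ be its stabilizer in $W_S$, with longest element $w_K$.

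For chambers $c,d$ whose closures contain $(v,0)$, all walls in $\Sep(c,d)$ pass through $(v,0)$. Let $B^v(c,d)$ be the $A$-span of the $\xi(c,wd)w$ with $w\in W_K$. By Proposition \ref{prop:basis}(iii) and the proof of part (i), it is the base change of $\bbB(c,d)\cap(\bbA^\circ\rtimes W_K)$. So these spaces are closed under multiplication.

Put $o=o_0$ and $o^*=w_Ko$. Every wall through $(v,0)$ meets $E_0$ along a mirror through $v$, so it separates $o$ from $o^*$. We have $B^v(o,o)=H_K$. Hence $\Lambda=B^v(o^*,o^*)\cong H_K$ is a Noetherian ring of finite global dimension, and $B^v(o^*,o)=\Lambda w_K$.

The graded piece of top degree $\ell(w_K)$ in $B^v(o^*,o)$ is $A[o^*,o]$. Projection onto it gives a homomorphism of $A$-bimodules $\tr:B^v(o^*,o)\to A$. We claim that
\begin{equation}\label{eq:duality}
B^v(p,o)\longrightarrow\Hom_A\big(B^v(o^*,p),A\big),\qquad\psi\mapsto\tr(\,\cdot\,\psi),
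\end{equation}
is bijective. Use the left basis $\phi_w=\xi(o^*,wp)w$ and the right basis $\psi_w=w^{-1}\xi(wp,o)$, with $w\in W_K$. Their degrees are $\ell(w_K)-\ell(wp,o)$ and $\ell(wp,o)$. So $\tr(\phi_w\psi_{w'})=0$ if $\ell(w'p,o)<\ell(wp,o)$. If these two numbers are equal, the trace can be computed on symbols. It is $0$ for $w\neq w'$, and it is $1$ for $w=w'$ since $[o^*,wp][wp,o]=[o^*,o]$. The matrix of the pairing is thus unitriangular, which proves the claim.

The same argument with $o^*$ in place of $p$ identifies $\Lambda w_K$ with the coinduced module $\Hom_A(\Lambda,A)$. For the $\Lambda$-module $M=B^v(o^*,p)$, it follows that
\[
\Ext^i_\Lambda(M,\Lambda w_K)=\Ext^i_A(M,A).
\]
This vanishes for $i>0$, since $M$ is free over $A$. A finitely generated module of finite projective dimension with $\Ext^{>0}_\Lambda(M,\Lambda)=0$ is projective, so $M$ is projective. The case $i=0$ and \eqref{eq:duality} show that every $\Lambda$-linear map $M\to\Lambda$ is right multiplication by an element of $B^v(p,o^*)$.

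By the dual basis lemma, there are $\psi'_i\in B^v(p,o^*)$ and $\phi'_i\in M$ such that $\eta=1_p-\sum_i\psi'_i\phi'_i$ satisfies $M\eta=0$. Since $f(o^*,p)\in M$, we obtain $f(p,o^*)f(o^*,p)\eta=0$ in $B(p,p)$. This is a free module over the domain $A$, and $f(p,o^*)f(o^*,p)$ is non-zero in $A$. Hence $\eta=0$, so $p$ is generated by $\calC_0$.
\end{proof}

\begin{theorem}\label{thm:daha}
Let $l,l'\in\calL$ and suppose that $q^lu$ and $q^{l'}u$ are regular. Then $B_{l,l'}$ is a tilting bimodule, and
\[
B_{l,l'}\Lotimes-\;:\;D\big(H(q,q^{l'}u)\big)\to D\big(H(q,q^lu)\big)
\]
is an equivalence. If moreover $l'\in[l,l'']$ with $l''\in\calL$, then $B_{l,l'}\Lotimes B_{l',l''}\cong B_{l,l''}$.
\end{theorem}

\begin{proof}
Choose a small generic $\eps\in\bbR^J$. Then $l+\eps$ and $l'+\eps$ are generic. By Proposition \ref{prop:full}, we have $l\sim l+\eps$ and $l'\sim l'+\eps$. These Morita equivalences carry $B_{l+\eps,l'+\eps}$ to $B_{l,l'}$, so the first assertion follows from Theorem \ref{thm:generic}. For the second, apply Theorem \ref{thm:generic} with $s''=l''+\eps$ and multiply on the right by the idempotent of $o_{l''}\in\calC^0_{l''+\eps}$.
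\end{proof}

\begin{corollary}\label{cor:smooth}
If $q$ is not a root of unity, then $H_s$ has finite global dimension for every $u$ and every generic $s$.
\end{corollary}

\begin{proof}
The set $\{q^lu\mid l\in\calL\}$ is Zariski dense, so it contains a regular point $q^lu$. By Proposition \ref{prop:full} and Theorem \ref{thm:generic}, $H_s$ is derived equivalent to $H(q,q^lu)$. Finiteness of the global dimension is a derived invariant, so Proposition \ref{prop:regular}(i) applies.
\end{proof}

\section{Morita equivalences}\label{sec:morita}
In this section $q$ is not a root of unity. We choose a group homomorphism $\nu:\bbC^\times\to\bbR$ with $\nu(q)=1$, and put $\kappa=(\nu(u_j))_{j\in J}$. If $0<q<1$ and $k$ is real, we may take $\nu(z)=\log|z|/\log q$, and then $\kappa$ is the multiplicity $k$.

\subsection{Localization}\label{sec:localization}
We now specialize $\bfq$ to $q$ but keep the $\bfu_j$ as variables, so that $\bbK$ stands for $\bbC[\bfu_j^{\pm1}]$. Definition \ref{def:B} and Proposition \ref{prop:basis} apply verbatim, with the same bases. Thus $B(c,d)=\bbB(c,d)/\frakn\bbB(c,d)$, where $\frakn\subset\bbK$ is generated by the $\bfu_j-u_j$.

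Let $\lambda$ be a character of $A=\bbA/\frakn\bbA$, and let $\bbO$ be the local ring of $\bbA$ at $\lambda$. We call a mirror \emph{active} if $\lambda(e^b)=1$, and a coloured wall \emph{active} if $u_j\lambda(e^a)=1$. There is a point $x_\lambda\in E$ with $\nu(\lambda(e^\mu))=\mu(x_\lambda)$ for all $\mu\in\widetilde L$. All active walls pass through $(x_\lambda,-\kappa)$.

The reflections in the active mirrors therefore generate a finite group $W_\lambda$. It fixes $\lambda$, so it acts on $\bbO$. Let $\bbO^\circ=\bbO\bbA^\circ$, and let $\bbD_\lambda\subset\bbO^\circ\rtimes W_\lambda$ be generated by $\bbO$ and the $\partial_b$ of the active mirrors. We define
\[
\bbB_\lambda(c,d)=\{\phi\in\bbD_\lambda\mid\phi_w\in f(c,wd)\bbO^\circ\text{ for all }w\in W_\lambda\}.
\]
The factors of $f(c,wd)$ that come from inactive walls are units of $\bbO$. So $\bbB_\lambda(c,d)$ only depends on the \emph{sign vectors} of $c$ and $d$, which record their positions relative to the active coloured walls.

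\begin{lemma}\label{lem:local}
A chamber $c$ is generated by $\calC_s$ if and only if, for every $\lambda$,
\begin{equation}\label{eq:local}
1\in\sum_{y\in\calC_s}\bbB_\lambda(c,y)\bbB_\lambda(y,c)+\frakn\bbB_\lambda(c,c).
\end{equation}
\end{lemma}

\begin{proof}
We compute in $\mathrm{Frac}(\bbA)\rtimes W$. The space $\bbD_\lambda W$ contains $\bbD_\lambda\partial_b$ for every $b\in S_2$, because $1-e^b$ is a unit of $\bbO$ if the mirror is inactive. Since $w\partial_b=\partial_{wb}w$, this space is stable under right multiplication by $\bbD$, and so it contains $\bbO\bbD$. The reverse inclusion follows from \eqref{eq:leibniz}. Imposing the divisibility conditions, we find
\begin{equation}\label{eq:cosets}
\bbO\cdot\bbB(c,d)=\bigoplus_{w\in W_\lambda\backslash W}\bbB_\lambda(c,wd)\,w.
\end{equation}

Suppose that $1\equiv\sum_i\phi_i\psi_i$ modulo $\frakn\bbB(c,c)$, with $\phi_i\in\bbB(c,y_i)$ and $\psi_i\in\bbB(y_i,c)$. Write $\phi_i=\sum_w\phi_{i,w}w$ as in \eqref{eq:cosets}. Then $\phi_i\psi_i=\sum_w\phi_{i,w}\cdot w\psi_i$ with $w\psi_i\in\bbB(wy_i,c)$. Taking the component of the trivial coset gives \eqref{eq:local}.

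Conversely, suppose that \eqref{eq:local} holds. By \eqref{eq:cosets}, we can clear the denominators in it with elements of $\bbA$ that do not vanish at $\lambda$. Taking norms, we may choose these to be $W_\lambda$-invariant, so that they commute with all terms. Hence the ideal $A\cap\sum_yB(c,y)B(y,c)$ of $A$ contains an element that does not vanish at $\lambda$. If this holds for all $\lambda$, the ideal contains $1$.
\end{proof}

Consider the finite family of pairs $(\alpha,j)$, where $\alpha$ is the gradient of a root in $S^j$. Each relation $\sum_ic_i\alpha_i=0$ of minimal support among such pairs $(\alpha_i,j_i)$ defines a linear form $\sigma\mapsto\sum_ic_i\sigma_{j_i}$ on $\bbR^J$. Up to scalars, these forms make up a finite set $\Psi$.

\begin{proposition}\label{prop:cones}
If every form in $\Psi$ has the same sign ($+$, $0$, or $-$) at $\kappa+s$ and at $\kappa+s'$, then $s\sim s'$. In particular, $B_{l,0}$ is a Morita equivalence if the signs at $\kappa$ and $\kappa+l$ agree.
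\end{proposition}

\begin{proof}
Fix $\lambda$. At level $s$, the active coloured walls have the equations $\alpha(x-x_\lambda)=\kappa_j+s_j$. A sign vector occurs in $\calC_s$ if and only if the corresponding system of strict inequalities in $x$ has a solution. By the theorem of the alternative, there is no solution if and only if some non-trivial non-negative combination of the inequalities eliminates $x$ and is false. Such a combination can be chosen with minimal support. So solvability only depends on the signs of the forms in $\Psi$ at $\kappa+s$.

Hence the same sign vectors occur in $\calC_s$ and in $\calC_{s'}$. If $c$ and $y$ have the same sign vector, then $1$ lies in both $\bbB_\lambda(c,y)$ and $\bbB_\lambda(y,c)$. Now apply Lemma \ref{lem:local}.
\end{proof}

\subsection{Equal parameters}
We turn to the equal-parameter case. Levels are now real numbers, and we put $s_0=-\nu(t)$. By Proposition \ref{prop:cones}, all levels greater than $s_0$ are equivalent, and so are all levels less than $s_0$. It remains to decide what happens at $s_0$. The answer only depends on the order of $t$ in the group $G=\bbC^\times/q^\bbZ$.

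\begin{lemma}\label{lem:transfer}
Suppose that $t$ has finite order $h$ in $G$, and let $\zeta$ be a primitive $h$-th root of unity. For $\sigma,\sigma'\in\bbR$, we have $s_0+\sigma\sim s_0+\sigma'$ for the parameter $t$ if and only if $\sigma\sim\sigma'$ for the parameter $\zeta$.
\end{lemma}

\begin{proof}
A character $\lambda$ of $A$ induces a homomorphism $\bar\lambda:L\to G$, and all homomorphisms arise in this way. Taking gradients identifies the roots of the active mirrors and of the active coloured walls with
\[
R_0=\{\alpha\in R\mid\bar\lambda(\alpha)=1\},\qquad R_1=\{\alpha\in R\mid\bar\lambda(\alpha)=t^{-1}\text{ in }G\},
\]
respectively.

Apply the substitution $e^\mu\mapsto\lambda(e^\mu)e^\mu$ for $\mu\in L$, and $\bfu\mapsto t\bfu$. It sends $\bbO$ to the local ring at the point $e^\mu=\bfu=1$, and $\frakn$ to $(\bfu-1)$. For an active mirror with gradient $\alpha$, it sends $r_b$ to $r_\alpha$ and $\partial_b$ to $\partial_\alpha$. For an active coloured wall with gradient $\alpha$, it sends $1-\bfu e^a$ to $1-\bfu e^\alpha$. Furthermore, the sign vectors at level $s_0+\sigma$ are those of the functions $\alpha(x)-\sigma$ with $\alpha\in R_1$. So the conditions \eqref{eq:local} for the levels $s_0+\sigma$ and $s_0+\sigma'$ only depend on $\sigma$, $\sigma'$, and the pair $(R_0,R_1)$.

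The group $G$ is divisible with torsion subgroup $(\bbQ/\bbZ)^2$. Its automorphisms therefore act transitively on the elements of order $h$. Composing $\bar\lambda$ with an automorphism that sends $t$ to $\zeta$ shows that the same pairs $(R_0,R_1)$ occur for $t$ and for $\zeta$. Since $\nu(\zeta)=0$, the lemma follows from Lemma \ref{lem:local}.
\end{proof}

\begin{theorem}\label{thm:equal}
Let $l\geq1$ be an integer.
\begin{enumerate}[(i)]
\item $H(q,t)$ and $H(q,q^lt)$ are derived equivalent if and only if $W_0(t)W_0(q^lt)\neq0$.
\item $B_{l,0}$ is a Morita equivalence if and only if $t\in q^\bbZ$ or $q^mt^{d_i}\neq1$ for all $i$ and all integers $0\leq m\leq ld_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If the product is non-zero, apply Proposition \ref{prop:regular}(ii) and Theorem \ref{thm:daha}. Otherwise exactly one factor vanishes, since $t$ and $q^lt$ cannot both be roots of unity. By Proposition \ref{prop:regular}, exactly one of the two algebras then has finite global dimension. So they are not derived equivalent.

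(ii) If $t$ has infinite order in $G$, we can choose $\nu$ with $\nu(t)=1$. Then $s_0=-1$, so $0\sim l$, in agreement with the criterion.

Suppose that $t$ has finite order $h$ in $G$, and let $\zeta$ be as in Lemma \ref{lem:transfer}. We have $W_0(\zeta)=0$ if and only if $h>1$ and $h$ divides some $d_i$. If $h$ divides $d_i$, then $m=s_0d_i$ is the unique integer with $q^mt^{d_i}=1$, and otherwise there is no such integer. So we must show that $B_{l,0}$ fails to be a Morita equivalence precisely when
\[
W_0(\zeta)=0\quad\text{and}\quad s_0\in[0,l].
\]

If $s_0\notin[0,l]$, then $0\sim l$ by Proposition \ref{prop:cones}. If $W_0(\zeta)\neq0$, then $\zeta$ is regular, and Propositions \ref{prop:full} and \ref{prop:cones} show that all levels are equivalent for $\zeta$. By Lemma \ref{lem:transfer}, the same is true for $t$, so again $0\sim l$.

Now suppose that $W_0(\zeta)=0$. If $s_0=0$ or $s_0=l$, then $t$ or $q^lt$ is a primitive $h$-th root of unity, and (i) rules out any equivalence. Let $0<s_0<l$, and assume that $B_{l,0}$ is a Morita equivalence. Take $s=s_0+\eps$, where $\eps>0$ is small and is a generic level. Since $s\sim l$, the bimodule $B_{s,0}=B_{s,l}\otimes B_{l,0}$ is a Morita equivalence as well.

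By \eqref{eq:near}, we have $\calC^0_{s_0}\subset\calC^0_s$. Let $\mathfrak I\subset H_s$ be the two-sided ideal generated by the idempotents $1_y$ with $y\in\calC^0_{s_0}$. Lemma \ref{lem:factor} gives $B_{s,0}=\mathfrak IB_{s,0}$, that is, $(H_s/\mathfrak I)\otimes_{H_s}B_{s,0}=0$. As $B_{s,0}$ is invertible, $\mathfrak I=H_s$, which means that $s\sim s_0$.

By Lemma \ref{lem:transfer}, we have $\eps\sim0$ for the parameter $\zeta$. So $H(q,\zeta)$ has finite global dimension by Corollary \ref{cor:smooth}. This contradicts Proposition \ref{prop:regular}(iii).
\end{proof}

\subsection{Non-symmetric shift operators}\label{sec:operators}
We conclude by explaining the relation to shift operators, for arbitrary $S$ and $J$. The bimodule $B_{l,0}$ contains the element $\calS_l=f(o_l,o_0)$, which commutes with $A$. For every $H(q,u)$-module $M$, we thus have a natural $A$-linear map
\begin{equation}\label{eq:shift}
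M\longrightarrow B_{l,0}\otimes_{H(q,u)}M,\qquad v\mapsto\calS_l\otimes v.
\end{equation}

Apply our construction to the dual affine root system and the dual parameters. Then Cherednik's duality \cite[\S3.5, \S4.7]{Mac03} identifies $A$ with the algebra of Cherednik operators, and a module $V(\chi)$ from Section \ref{sec:daha} with the polynomial representation. The $A$-linearity of \eqref{eq:shift} becomes the transmutation property of \cite{vHvP26}.

For $l\in\calL$, the conditions $\langle a_i,\rho_l\rangle=l_{j(i)}$ for $i\in I_0$ define a vector $\rho_l\in L'$. Put $\chi_l(e^\mu)=q^{-\langle\mu,\rho_l\rangle}\chi(e^\mu)$, so that $V(\chi_l)$ is the corresponding module of $H(q,q^lu)$.

\begin{proposition}
If $q$ and the $u_j$ are algebraically independent over $\bbQ$, then $B_{l,0}\otimes V(\chi)\cong V(\chi_l)$, and the map \eqref{eq:shift} is non-zero for $M=V(\chi)$.
\end{proposition}

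\begin{proof}
For such parameters, $V(\chi)$ and $V(\chi_l)$ are simple \cite{Che05,Sah99}, and $\chi$ has trivial stabilizer in $W$. We can choose $\nu$ such that $\kappa$ is far from the kernels of the non-zero forms in $\Psi$. By Proposition \ref{prop:cones}, the module $B_{l,0}\otimes V(\chi)$ is then simple.

The weights of $V(\chi)$ include the translates of $\chi$ by all elements of $L'$ in a certain Weyl chamber, and likewise for $\chi_l$. Since $\chi_l$ is itself a translate of $\chi$, the common weights of the two modules are Zariski dense. Choose a common weight $\lambda$ at which $f(o_0,o_l)f(o_l,o_0)$ does not vanish, and a vector $v\neq0$ in $V(\chi)$ of weight $\lambda$. Multiplying by $f(o_0,o_l)\in B_{0,l}$ shows that $\calS_l\otimes v\neq0$.

Both simple modules are therefore quotients of $H(q,q^lu)\otimes_A\lambda$. This module is the direct sum of one-dimensional weight spaces and is generated by the one of weight $\lambda$. So it has a unique simple quotient.
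\end{proof}

\end{document}
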